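\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title[The Cone Conjecture for Enriques Surfaces via Translations]{The Cone Conjecture for Enriques Surfaces\\via Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

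\begin{document}

\begin{abstract}
We give a short proof of the cone conjecture for Enriques surfaces over perfect fields, a theorem of Brandhorst, Martin and Schnieders. It combines translations along genus one fibrations with the fact that the lattice $E_8$ has covering radius $1$.
\end{abstract}

\maketitle

\section{Introduction}

The nef cone of a projective variety with numerically trivial canonical class can be round or have infinitely many faces. According to the Morrison--Kawamata cone conjecture, its effective part should nevertheless be tiled by the images of one rational polyhedral cone under the automorphism group. For complex K3 and Enriques surfaces, Sterk \cite{Sterk} and Namikawa \cite{Namikawa} deduced this from the Torelli theorem. In odd characteristic, Lieblich--Maulik \cite{LM} treated K3 surfaces and Wang \cite{Wang} treated Enriques surfaces. Brandhorst, Martin and Schnieders then found an argument that needs no Torelli theorem and includes characteristic $2$.

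\begin{theorem}[{\cite[Theorem 1.1]{BMS}}]\label{thm:main}
For every Enriques surface $S$ over a perfect field $k$, the action of $\Aut(S)$ on $\Nef^e(S)=\Nef(S)\cap\Eff(S)$ admits a rational polyhedral fundamental domain.
\end{theorem}

The geometric half of their proof studies maps of degree two from $S$ to singular quartic del Pezzo surfaces. It uses the classification of these maps and the local class groups of rational double points, and it distinguishes separable from inseparable and special from non-special maps. The arithmetic half rests on the theorem of Coble and Allcock \cite{Allcock} on generators of the $2$-congruence subgroup of $O^+(E_{10})$, and on Vinberg's fundamental chamber for $O^+(E_{10})$.

The proof below needs none of these ingredients. Its geometric half is a single linear equivalence on the fiber square of a genus one fibration, which is the same for elliptic and quasi-elliptic fibrations. Its arithmetic half is an explicit cone, which lies in the closed positive cone because $E_8$ has covering radius $1$. We also carry out the passage from $\bar k$ to $k$ directly, where \cite{BMS} invokes a theorem of Gachet \cite{Gachet}.

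\begin{remark}
We keep from \cite{BMS} the plan of showing that automorphisms and nodal reflections together generate a group containing a large subgroup independent of $S$. There this subgroup is the $2$-congruence subgroup. We neither need nor reprove that finer statement.

The action of translations on divisor classes has been studied for rational genus one surfaces. See Gizatullin \cite[Proposition 9]{Gizatullin} for irreducible fibers, and Heckman--Looijenga \cite{HL} and Dolgachev--Martin \cite[Section 5]{DMrational} for reducible ones. Proposition~\ref{prop:transvections} is an analogue of their results. Translations also enter Totaro's proof of the cone conjecture for surface pairs \cite{Totaro}. The use of a covering radius for reduction in a hyperbolic lattice follows Conway \cite[Chapter 27]{CS}, and the Dirichlet domain argument in Corollary~\ref{cor:closed} is Sterk's. For earlier Galois descent arguments, see \cite{BLvL,Gachet}.
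\end{remark}

\subsection*{Outline and notation}
Until the final proof, $k$ is algebraically closed. We use the following notation and standard facts, for which see \cite[Sections 1.5, 2.1 and 2.2]{CDL}.
\begin{itemize}
\item The lattice $L=\Num(S)$ is isometric to $E_{10}=U\oplus E_8$. Root lattices are negative definite, and a root $r$ has the reflection $s_r(y)=y+(y.r)r$.
\item For a convex cone $\cC$, we write $\cC^+$ for the convex hull of the rational points in its closure.
\item $\cP$ is the component of $\{v\in L_\RR\mid v^2>0\}$ containing the ample cone $\Amp(S)$. An integral curve on $S$ is a $(-2)$-curve or has its class in $\overline{\cP}$.
\item Over any field, $\Nef^e(S)=\Amp(S)^+$. Indeed, rational nef classes are effective by Riemann--Roch. Conversely, the nef classes in the cone spanned by finitely many integral curves $C_i$ form a rational polyhedral cone, as they are cut out by the conditions $v.C_i\geq0$.
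\item $W(S)$ is generated by the reflections in $(-2)$-curves. Every $W(S)$-orbit in $\cP^+$ contains exactly one nef class.
\item $\Aut^*(S)$ is the image of $\Aut(S)$ in $O(L)$. It normalizes $W(S)$, so $G_S=W(S)\cdot\Aut^*(S)$ is a group.
\end{itemize}

We define a group $N\subseteq O(L)$ generated by squares of Eichler transvections. Proposition~\ref{prop:reduction} exhibits a rational polyhedral cone in $\cP^+$ whose $N$-translates cover $\cP$. Proposition~\ref{prop:transvections} shows that $N\subseteq G_S$: up to $W(S)$, each generator is a translation along a genus one fibration. The theorem then follows by convex geometry.

\section{Preparations}

\subsection{Eichler transvections}
For an isotropic vector $0\neq f\in L$ and $x\in f^\perp\subseteq L$, the \emph{Eichler transvection}
\[
T_{f,x}(y)=y+(y.f)\,x-\bigl(y.x+\tfrac12x^2\,(y.f)\bigr)f
\]
is an isometry of $L$. It fixes $f$ and hence preserves $\cP$. Direct computation gives
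\[
T_{f,x}T_{f,x'}=T_{f,x+x'},\qquad T_{-f,x}=T_{f,-x},\qquad gT_{f,x}g^{-1}=T_{gf,gx}
\]
for $g\in O(L)$, as well as $T_{f,r}=s_{r+f}s_r$ for every root $r\in f^\perp$. In particular,
\[
N=\langle\, T_{f,2x}\mid f\in L\text{ primitive isotropic},\ x\in f^\perp\,\rangle
\]
is a normal subgroup of $O(L)$.

\subsection{Genus one fibrations}\label{sec:fibers}
Let $f\in L$ be primitive, isotropic and nef. Then $F=2f$ is the fiber class of a morphism $\varphi\colon S\to\PP^1$ whose generic fiber $S_\eta$ is geometrically integral of arithmetic genus one. The components of a reducible fiber are $(-2)$-curves forming an affine $ADE$ diagram. For both facts, see \cite[Section 2.2]{CDL}.

Thus the classes of the components of a reducible fiber are the simple roots of an irreducible root lattice $R$, together with one more root $\delta-\theta$. Here $\theta$ is the highest root of $R$ and $F$ is a multiple of $\delta$, so that $\delta\in\ZZ f$. The components span $\ZZ\delta\oplus R$, and the Weyl group $W(R)$ is a subgroup of $W(S)$. We recall two classical properties.

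\begin{lemma}\label{lem:weyl}
With this notation, the following hold.
\begin{enumerate}
\item $T_{\delta,u}\in W(S)$ for all $u\in R$.
\item An isometry of $R$ acting trivially on $R^\vee/R$ belongs to $W(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $T_{\delta,-\theta}=s_{\delta-\theta}s_\theta\in W(S)$. The group $W(R)$ fixes $\delta$ and is transitive on the roots of $R$, and these generate $R$.

(2) Since $W(R)$ acts trivially on $R^\vee/R$, we may assume that the isometry permutes the simple roots. But a nontrivial diagram symmetry acts nontrivially on $R^\vee/R$ (see \cite[Chapter 4]{CS}). For $A_n$ with $n\geq2$ and for $E_6$, it is $-1$ on a cyclic group of order at least $3$. For $D_n$, it permutes the three nonzero classes as it permutes the three end vertices. The other diagrams have no symmetries.
\end{proof}

\subsection{Translations}
Keep $f$ and $\varphi$, and let $X$ be a divisor with class $x\in f^\perp$. By Riemann--Roch, $p\mapsto\mathcal O(p)$ identifies the smooth locus of $S_\eta$ with $\Pic^1_{S_\eta}$, whether or not $S_\eta$ is smooth (see \cite[Chapter 4]{CDL}). Since $X$ has degree zero on $S_\eta$, this locus has an automorphism $t$ such that
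\begin{equation}\label{eq:translation}
t(p)\sim p+X|_{S_\eta}
\end{equation}
for all its points $p$ with values in any extension field of $k(\eta)$. As $K_S$ is nef, the birational map $t$ is an automorphism of $S$ over $\PP^1$. In particular, $t_*f=f$.

\begin{lemma}\label{lem:translation}
There are finitely many integers $n_i$ and integral curves $C_i,C_i'$, where $C_i$ and $C_i'$ lie in the same reducible fiber of $\varphi$, such that for all $y\in L$
\[
t_*y\equiv y+(y.F)\,x+\sum_i n_i\,(y.C_i)\,C_i' \pmod{\ZZ f}.
\]
\end{lemma}

\begin{proof}
Let $p_1,p_2\colon S\times S\to S$ be the projections. The fiber square $Z=S\times_{\PP^1}S$ is a divisor of class $p_1^*F+p_2^*F$ in $S\times S$. It is integral, because $p_1|_Z$ is flat with integral generic fiber. It contains the diagonal $\Delta$ and the graph $\Gamma$ of $t$.

Take for $p$ in \eqref{eq:translation} the generic point of $S$. We obtain a rational function on $Z$ whose divisor agrees with $\Gamma-\Delta-p_2^*X$ on the generic fiber of $p_1|_Z$. Hence there is a rational equivalence of $2$-cycles
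\begin{equation}\label{eq:cycles}
\Gamma\sim\Delta+p_2^*X\cdot Z+\sum_i n_iY_i,
\end{equation}
where the $Y_i\subseteq Z$ are integral surfaces with $p_1(Y_i)\neq S$. Since $p_1|_Z$ has one-dimensional fibers, $C_i=p_1(Y_i)$ is a curve.

A $2$-cycle $Y$ on $S\times S$ acts on divisor classes by $y\mapsto p_{2*}(p_1^*y\cdot Y)$, and this action depends only on the rational equivalence class of $Y$. The cycles $\Gamma$, $\Delta$ and $p_2^*X\cdot Z$ send $y$ to $t_*y$, $y$ and $(y.F)x$, respectively.

If $C_i$ dominates $\PP^1$, then $C_i\times_{\PP^1}S$ is integral for the same reason as $Z$. So $Y_i=p_1^*C_i\cdot Z$, which sends $y$ to $(y.C_i)F\in\ZZ f$. Otherwise $C_i$ lies in a fiber, and $Y_i=C_i\times C_i'$ for a component $C_i'$ of that fiber. This cycle sends $y$ to $(y.C_i)C_i'$, which lies in $\ZZ f$ if the fiber is irreducible. The lemma now follows from \eqref{eq:cycles}.
\end{proof}

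\subsection{Polyhedral cones}
We need the following general result of Looijenga \cite[Theorem 3.8, Proposition-Definition 4.1 and Application 4.14]{Looijenga}.

\begin{theorem}\label{thm:looijenga}
Let $M$ be a lattice of signature $(1,n)$, let $\cC$ be a nonempty open convex subcone of its positive cone, and let $H\subseteq O(M)$ be a subgroup preserving $\cC$. Let $\Pi,\Pi'\subseteq\cC^+$ be rational polyhedral cones.
\begin{enumerate}
\item Only finitely many $g\in H$ satisfy $g\Pi\cap\Pi'\cap\cC\neq\emptyset$.
\item Suppose that $\cC\subseteq H\cdot\Pi$. If $h\in\cC$ is rational with trivial stabilizer, then
\[
\{v\in\cC^+\mid v.h\leq (gv).h\text{ for all }g\in H\}
\]
is a rational polyhedral fundamental domain for $H$ on $\cC^+$.
\end{enumerate}
\end{theorem}

By (1), the fixed spaces of the nontrivial elements of $H$ are locally finite in $\cC$. The points $h$ allowed in (2) are therefore dense in $\cC$.

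\section{The cone conjecture via translations}

\begin{proposition}\label{prop:reduction}
There is a rational polyhedral cone $\Pi\subseteq\cP^+$ with $\cP\subseteq N\cdot\Pi$.
\end{proposition}

\begin{proof}
Write $L=(\ZZ e+\ZZ f)\oplus E_8$ with $e^2=f^2=0$, $e.f=1$ and $e+f\in\cP$. For $z\in E_8\otimes\RR$ put $|z|=\sqrt{-z^2}$. A vector $v=ae+bf+z$ satisfies
\[
v.e=b,\qquad v.f=a,\qquad v^2=2ab-|z|^2 .
\]
The Voronoi cell
\[
V=\{z\in E_8\otimes\RR\mid |z|\leq|z+x|\text{ for all }x\in E_8\}
\]
is a rational polytope whose $E_8$-translates cover $E_8\otimes\RR$. It lies in the closed unit ball, since $E_8$ has covering radius $1$ \cite[Chapter 4, Section 8.1]{CS}. Consider the rational polyhedral cone
\[
\Pi_0=\{ae+bf+z\mid a,b\geq0,\ z\in 2aV\cap bV\}.
\]
Its points satisfy $|z|\leq 2a$ and $|z|\leq b$, hence $|z|^2\leq 2ab$. So $\Pi_0\subseteq\cP^+$. Let $\Pi$ be the sum of the cones $T_{e,x}\Pi_0$, where $x$ runs through representatives of $E_8/2E_8$. Since $T_{e,2x}\in N$, we have $T_{e,x}\Pi_0\subseteq N\cdot\Pi$ for every $x\in E_8$.

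Call $v\in\cP$ \emph{minimal} if $v.e\leq(gv).e$ for all $g\in N$. Every $N$-orbit in $\cP$ contains a minimal vector, because $(gv).e=v.(g^{-1}e)$ and only finitely many vectors of $L\cap\overline{\cP}$ have product with $v$ below a given bound. It suffices to show that a minimal $v$ lies in $N\cdot\Pi$.

The transvection $T_{e,x}$ keeps the coordinate $b$ and replaces $z$ by $z+bx$. So we can choose $x\in E_8$ such that $v'=T_{e,x}v=ae+bf+z$ has $z\in bV$. The vector $v'$ is again minimal, since $T_{e,x}$ fixes $e$ and normalizes $N$.

For $x'\in E_8$, the element $T_{f,2x'}\in N$ keeps $a$ and replaces $z$ by $z+2ax'$. It preserves $2ab-|z|^2$ and, by minimality of $v'$, does not decrease $b$. Therefore $|z|\leq|z+2ax'|$ for all $x'\in E_8$. As $a>0$, this says that $z\in 2aV$. Thus $v'\in\Pi_0$ and $v\in T_{e,-x}\Pi_0\subseteq N\cdot\Pi$.
\end{proof}

\begin{proposition}\label{prop:transvections}
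The group $G_S$ contains $N$.
\end{proposition}

\begin{proof}
Let $T_{f,2x}$ be a generator of $N$. After changing the signs of $f$ and $x$ if necessary and conjugating by an element of $W(S)$, we may assume that $f$ is nef. Let $t$ be the translation by a divisor of class $x$. We show that $t_*\in T_{f,2x}W(S)$.

Let $\ZZ\delta_j\oplus R_j$ be the lattices spanned by the components of the reducible fibers, as in Section~\ref{sec:fibers}. They are mutually orthogonal. Decomposing $C_i$ and $C_i'$ in Lemma~\ref{lem:translation} accordingly, we get
\begin{equation}\label{eq:expanded}
t_*y\equiv y+2(y.f)\,x+\sum_j(y.\delta_j)\,u_j+\sum_j\alpha_j(y)\pmod{\ZZ f},
\end{equation}
where $u_j\in R_j$ and $\alpha_j$ is a sum of maps $y\mapsto(y.r)r'$ with $r,r'\in R_j$.

For $y\in R_j$, this reads $t_*y\equiv y+\alpha_j(y)$. Since $f$ is isotropic and orthogonal to $R_j$, the map $w_j=\id+\alpha_j$ restricts to an isometry of $R_j$. That isometry is trivial on $R_j^\vee/R_j$, because $\alpha_j(R_j^\vee)\subseteq R_j$. Moreover, $w_j$ is the identity on $R_j^\perp$. Lemma~\ref{lem:weyl}(2) now gives $w_j\in W(R_j)$, and by Lemma~\ref{lem:weyl}(1)
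\[
w=\prod_jT_{\delta_j,u_j}\cdot\prod_jw_j\ \in\ W(S).
\]

We have $\prod_jw_j=\id+\sum_j\alpha_j$, and every factor of $w$ fixes $f$. Hence $T_{f,2x}w(y)$ is also congruent to the right hand side of \eqref{eq:expanded}. In other words,
\[
t_*y=T_{f,2x}w(y)+\lambda(y)f
\]
for a linear form $\lambda$ on $L$. Both $t_*$ and $T_{f,2x}w$ are isometries fixing $f$, so taking squares gives $2\lambda(y)(y.f)=0$ for all $y$. Thus $\lambda=0$ and $t_*=T_{f,2x}w$.
\end{proof}

\begin{corollary}\label{cor:closed}
Theorem~\ref{thm:main} holds when $k$ is algebraically closed.
\end{corollary}

\begin{proof}
By the two propositions, Theorem~\ref{thm:looijenga}(2) applies to $G_S$ acting on $\cP$. Choose $h$ ample, and let $D$ be the resulting rational polyhedral fundamental domain. If $v\in D$ and $r$ is the class of a $(-2)$-curve, then
\[
v.h\leq (s_rv).h=v.h+(v.r)(r.h),
\]
so $v.r\geq0$. Hence $D\subseteq\Nef^e(S)$.

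Given $v\in\Nef^e(S)$, choose $w\in W(S)$ and $g\in\Aut^*(S)$ with $wgv\in D$. The classes $gv$ and $wgv$ are both nef, hence equal, and so $gv\in D$. Thus the $\Aut^*(S)$-translates of $D$ cover $\Nef^e(S)$. Their interiors are disjoint because $\Aut^*(S)\subseteq G_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be perfect and put $\bar S=S_{\bar k}$. The group $\Gal(\bar k/k)$ acts compatibly on $\Aut(\bar S)$, $\Num(\bar S)_\RR$ and $\Amp(\bar S)$, with invariants $\Aut(S)$, $\Num(S)_\RR$ and $\Amp(S)$. Its image in $O(\Num(\bar S))$ is finite. Adding up the conjugates of the domain from Corollary~\ref{cor:closed}, we obtain a Galois stable rational polyhedral cone $\Pi\subseteq\Nef^e(\bar S)$ whose $\Aut(\bar S)$-translates cover $\Amp(\bar S)$.

The kernel of $\Aut(\bar S)\to O(\Num(\bar S))$ is finite \cite[Proposition 2.1]{DMtrivial}. So by Theorem~\ref{thm:looijenga}(1), this closed cover of $\Amp(\bar S)$ is locally finite, and
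\[
\Sigma=\{g\in\Aut(\bar S)\mid g\Pi\cap\Pi\cap\Amp(\bar S)\neq\emptyset\}
\]
is finite. Since $\Amp(\bar S)$ is connected, $\Sigma$ generates $\Aut(\bar S)$. Consequently, the Galois action on $\Aut(\bar S)$ factors through a finite group $Q$.

Let $A$ be the set of $g\in\Aut(\bar S)$ for which $g\Pi$ meets $\Amp(S)$. A point of $g\Pi\cap\Amp(S)$ is Galois invariant, so it lies in $\sigma(g)\Pi$ for all $\sigma\in Q$. Each $g\in A$ therefore defines a map
\[
Q\to\Sigma,\qquad\sigma\mapsto g^{-1}\sigma(g).
\]
There are only finitely many such maps. If $g$ and $g'$ define the same one, then $g'g^{-1}$ is Galois invariant and lies in $\Aut(S)$. So $A$ is contained in finitely many cosets $\Aut(S)g_1,\dots,\Aut(S)g_m$. It follows that $\Amp(S)$ is covered by the $\Aut(S)$-translates of the rational polyhedral cone
\[
\sum_{i=1}^m\bigl(g_i\Pi\cap\Num(S)_\RR\bigr)\subseteq\Amp(S)^+=\Nef^e(S).
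\]
Theorem~\ref{thm:looijenga}(2), applied to $\Aut^*(S)$ acting on $\Amp(S)$, gives the required fundamental domain.
\end{proof}

\end{document}
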